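# A short proof of the quasi-likelihood Lasso oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer and Müller (2012) proved an oracle inequality for the $\ell_1$-penalized quasi-likelihood estimator, with a general link function and errors having only four moments. Their proof rests on the Ledoux–Talagrand contraction inequality and Massart's concentration inequality. We give a short, self-contained proof that uses neither, needs no symmetrization, and improves every constant. The idea is that the maximizer of the noise term responds monotonically to each error. The same idea gives their variable selection theorem, with a necessary correction to one hypothesis.

## 1. The theorem

### Setting

We use the setting of [GM]. Let $X$ be a fixed $n\times p$ matrix with rows $x_i^T$, where $p\ge2$. Let $Y_1,\dots,Y_n\in\mathcal Y\subset\mathbb R$ be independent, with
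$$
\mathbb EY_i=G(z_i),\qquad z_i=x_i^T\beta^0,\qquad \varepsilon_i=Y_i-G(z_i).
$$
The inverse link $G$ is increasing, with derivative $g$. Given a variance function $V>0$, put $h=g/(V\circ G)$ and
$$
\rho(y,z)=\int_y^{G(z)}\frac{v-y}{V(v)}\,dv .
$$
As throughout [GM], $\rho(y,\cdot)$ is assumed convex for each $y\in\mathcal Y$. The estimator $\hat\beta$ is any minimizer of
$$
F(\beta)=\frac1n\sum_{i=1}^n\rho(Y_i,x_i^T\beta)+\lambda\|\beta\|_1 .
$$
The conditions of [GM] are as follows, with $\sigma,\kappa>0$ and $I=[-K-K_0,\,K+K_0]$.

- **(A$_\varepsilon$)** $\max_i\mathbb E\varepsilon_i^2\le\sigma^2$ and $\frac1n\sum_i\operatorname{Var}(\varepsilon_i^2)\le\kappa^4$.
- **(A1), (A2)** $|x_{ij}|\le K$ and $|z_i|\le K_0$ for all $i,j$.
- **(A3), (A4)** On $I$, we have $1/C_h\le h\le C_h$ and $2/C_V\le V\circ G\le C_V/2$.

Write $\|f\|_n^2=f^Tf/n$ and $S=\{j:\beta_j^0\ne0\}$. The compatibility constant
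$$
\phi^2=\min\{|S|\,\|X\delta\|_n^2:\ \|\delta_S\|_1=1,\ \|\delta_{S^c}\|_1\le3\}
$$
is assumed positive, and $s=|S|/\phi^2$ is the effective sparsity. Thus
$$
\|\delta_{S^c}\|_1\le3\|\delta_S\|_1\quad\Longrightarrow\quad\|\delta_S\|_1^2\le s\|X\delta\|_n^2. \tag{1}
$$
Finally, fix $t>0$ and set
$$
C=C_VC_h^2,\qquad \lambda_\varepsilon=16\,C_hK\sigma\sqrt{\frac{2(t+\log p)}n}.
$$

**Theorem 1.** *Assume (A$_\varepsilon$) and (A1)–(A4), and let $\lambda_\varepsilon/4\le\lambda\le1/(3Cs)$. With probability at least $1-2e^{-t}-\kappa^4/(4n\sigma^4)$, every minimizer $\hat\beta$ satisfies*
$$
\|\hat\beta-\beta^0\|_1\le3Cs\lambda,\qquad \|X(\hat\beta-\beta^0)\|_n^2\le\tfrac92C^2s\lambda^2 .
$$

This contains the main result of [GM], their Theorem 5.2, in which $\Gamma(S_0)=16Cs$:

| | [GM, Theorem 5.2] | Theorem 1 |
|---|---|---|
| range of $\lambda$ | $[4\lambda_\varepsilon,\ 1/(16Cs)]$ | $[\lambda_\varepsilon/4,\ 1/(3Cs)]$ |
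| $\ell_1$-error | $8Cs\lambda$ | $3Cs\lambda$ |
| prediction error | $12C^2s\lambda^2$ | $\frac92C^2s\lambda^2$ |
| failure probability | $3e^{-t}+3\kappa^4/(n\sigma^4)$ | $2e^{-t}+\kappa^4/(4n\sigma^4)$ |

### Previous proofs

For the canonical link, $h\equiv1$ and the random part of $F$ is linear in $\beta$. It then suffices to bound $\|X^T\varepsilon\|_\infty$; see for instance [NRWY]. For a general link the random part is nonlinear, and must be bounded uniformly over an $\ell_1$-ball. This is the difficulty in the theorem.

The established method [vdG, BvdG] has three stages: symmetrize, apply the contraction inequality [LT, Theorem 4.12], and apply a concentration inequality for suprema. The proof in the supplement to [GM] is based on contraction and on Massart's inequality [M], as described in [GM, Section 2.4].

The shortest variant I know avoids the last stage by applying contraction to an exponential moment; compare [W, Chapter 9]. It still needs symmetrization and the Ledoux–Talagrand theorem, whose proof is a case analysis followed by induction on the coordinates. Recently, Khribch and Chérief-Abdellatif [KC] obtained a contraction principle for nonsymmetric multipliers by dominating them in convex order by symmetric ones.

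### What is new

These methods use the fact that the nonlinearity is Lipschitz. Here it is also *increasing*, because $h>0$. Lemma 1 uses this to transfer the Chernoff bound from the linear process to the nonlinear one, with no loss, for bounded centered multipliers that need not be symmetric.

The lemma replaces all three stages. Its proof has no ghost sample, random signs, induction or case analysis. The whole proof of Theorem 1, in Sections 2 and 3, uses nothing deeper than the inequalities of Jensen and Chebyshev.

I have not seen Lemma 1 in the literature, though its ingredients are classical. They are the monotonicity of a maximizer in a parameter (see [T]), Chebyshev's association inequality, and a last step modelled on Doob's maximal inequality. The truncation in Lemma 2 is standard. The localization by convexity and the use of compatibility in Section 3 follow [vdG, BvdG].

## 2. Bounding the noise

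Call $\varphi:[-1,1]\to\mathbb R$ *admissible* if $\varphi(0)=0$ and
$$
0<\varphi(v)-\varphi(u)\le v-u\qquad\text{whenever }u<v .
$$
Then $\varphi$ is strictly increasing, $u-\varphi(u)$ is nondecreasing, and $|\varphi|\le1$.

**Lemma 1.** *Let $\eta_1,\dots,\eta_n$ be independent, bounded and centered. Let $\varphi_1,\dots,\varphi_n$ be admissible, and let $0\in T\subset[-1,1]^n$. Put*
$$
Z=\sup_{u\in T}\sum_i\eta_i\varphi_i(u_i),\qquad W=\sup_{u\in T}\sum_i\eta_iu_i .
$$
*Then $\mathbb P(Z>r)\le e^{-r}\,\mathbb Ee^W$ for every $r>0$.*

*Proof.* By exhausting a countable dense subset of $T$, we may assume that $T$ is finite. List $T$ starting with $0$. For $\eta\in\mathbb R^n$, let $\hat u=\hat u(\eta)$ be the first point of $T$ that maximizes
$$
\sum_i\eta_i\varphi_i(u_i)-r\,\mathbf 1\{u\ne0\}.
$$
Then $\hat u\neq0$ exactly on the event $A=\{Z>r\}$.

Raise one coordinate $\eta_i$ to $\eta_i'>\eta_i$, keeping the others fixed, and let $\hat u'$ be the new maximizer. Adding the two optimality inequalities gives
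$$
(\eta_i'-\eta_i)\bigl(\varphi_i(\hat u_i')-\varphi_i(\hat u_i)\bigr)\ge0,
$$
so $\hat u_i'\ge\hat u_i$. Hence $m(\eta_i):=\hat u_i-\varphi_i(\hat u_i)$ is a nondecreasing function of $\eta_i$. Integrating over $\eta_i$ alone,
$$
\mathbb E_i[\eta_i\,m(\eta_i)]=\mathbb E_i\bigl[\eta_i\,(m(\eta_i)-m(0))\bigr]\ge0 .
$$
Taking expectations and summing over $i$ gives the middle inequality in
$$
r\,\mathbb P(A)\le\mathbb E\sum_i\eta_i\varphi_i(\hat u_i)\le\mathbb E\sum_i\eta_i\hat u_i\le\mathbb E[W\mathbf 1_A].
$$
If $\mathbb P(A)>0$, Jensen's inequality now gives $e^r\le\mathbb E[e^W\mid A]\le\mathbb Ee^W/\mathbb P(A)$. ∎

Let $\Omega=\{\sum_i\varepsilon_i^2\le3n\sigma^2\}$. By (A$_\varepsilon$) and Chebyshev's inequality,
$$
\mathbb P(\Omega^c)\le\frac{\kappa^4}{4n\sigma^4}. \tag{2}
$$
This is our only use of fourth moments.

**Lemma 2.** *Let $a_1,\dots,a_n\in[-1,1]^p$, let $\varphi_1,\dots,\varphi_n$ be admissible, and let $\ell>0$. On $\Omega$, outside an event of probability at most $2pe^{-\ell}$,*
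$$
\sup_{\|w\|_1\le1}\sum_i\varepsilon_i\varphi_i(a_i^Tw)\le\sigma\sqrt{8n\ell}.
$$

*Proof.* The statement is unchanged when $\varepsilon$ and $\sigma$ are multiplied by the same positive number. So assume $n\sigma^2=\ell/2$, which makes the claimed bound $2\ell$.

Let $c_i$ be $\varepsilon_i$ clipped to $[-1,1]$, and let $\eta_i=c_i-\mathbb Ec_i$. We have $|\varepsilon_i-c_i|=(|\varepsilon_i|-1)_+\le\varepsilon_i^2/4$. Since $\mathbb E\varepsilon_i=0$, this also gives $|\mathbb Ec_i|\le\sigma^2/4$. So on $\Omega$,
$$
\sum_i|\varepsilon_i-\eta_i|\le n\sigma^2=\ell/2,
$$
and replacing $\varepsilon$ by $\eta$ changes the supremum by at most $\ell/2$.

For $|v|\le1$ we have $e^v\le1+v+v^2$. Hence, for $|a|\le1$,
$$
\mathbb Ee^{a\eta_i}\le e^{-a\mathbb Ec_i}(1+a\mathbb Ec_i+\sigma^2)\le e^{\sigma^2}.
$$
Take $T=\{(a_i^Tw)_{i\le n}:\|w\|_1\le1\}$ in Lemma 1. Then $W$ is the largest of the $2p$ sums $\pm\sum_ia_{ij}\eta_i$, so $\mathbb Ee^W\le2pe^{\ell/2}$. Therefore $\mathbb P(Z>3\ell/2)\le2pe^{-\ell}$. ∎

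## 3. Proof of Theorem 1

Put $M=3Cs\lambda\le1$ and $H_i(u)=\int_{z_i}^{z_i+u}h(z)\,dz$.

**Curvature.** On $I$, the derivative $g=h\cdot(V\circ G)$ is bounded and at least $2/(C_hC_V)$. Also $h\ge1/C_h$ there. For $|u|\le K$, the substitution $v=G(z)$ therefore gives
$$
\begin{aligned}
\rho(Y_i,z_i+u)-\rho(Y_i,z_i)
&=\int_{z_i}^{z_i+u}\bigl(G(z)-G(z_i)\bigr)h(z)\,dz-\varepsilon_iH_i(u)\\
&\ge u^2/C-\varepsilon_iH_i(u).
\end{aligned}\tag{3}
$$

**Noise.** By (A3), the functions $\varphi_i(v)=H_i(KMv)/(C_hKM)$ are admissible. Apply Lemma 2 with $a_i=x_i/K$, $w=\delta/M$ and $\ell=t+\log p$. On $\Omega$, outside an event of probability at most $2e^{-t}$,
$$
\sup_{\|\delta\|_1\le M}\frac1n\sum_i\varepsilon_iH_i(x_i^T\delta)
\le C_hKM\sigma\sqrt{\frac{8\ell}n}=\frac{\lambda_\varepsilon M}8\le\frac{\lambda M}2 . \tag{4}
$$
By (2), this holds with the probability stated in the theorem. Assume (4) from now on.

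**Localization.** The set $D=\{\delta:F(\beta^0+\delta)\le F(\beta^0)\}$ is convex, and contains $0$ and $\hat\beta-\beta^0$. The triangle inequality gives
$$
\|\beta^0+\delta\|_1-\|\beta^0\|_1\ge\|\delta\|_1-2\|\delta_S\|_1 .
$$
Combining this with (3) and (4), every $\delta\in D$ with $\|\delta\|_1\le M$ satisfies
$$
\frac{\|X\delta\|_n^2}{C}+\lambda\|\delta\|_1\le2\lambda\|\delta_S\|_1+\frac{\lambda M}2 . \tag{5}
$$

Suppose that some $\delta\in D$ has $\|\delta\|_1=M$, and put $d=\|\delta_S\|_1$. By (5), $M\le4d$, which says that $\|\delta_{S^c}\|_1\le3d$. So (1) applies, and (5) yields
$$
\frac{\lambda M}2\le2\lambda d-\frac{d^2}{Cs}\le Cs\lambda^2=\frac{\lambda M}3,
$$
a contradiction.

Thus the convex set $D$ contains $0$ and misses the sphere $\|\delta\|_1=M$. It therefore lies inside that sphere, which proves the $\ell_1$ bound. Now (5) applies to $\delta=\hat\beta-\beta^0$. Since $\|\delta_S\|_1\le\|\delta\|_1\le M$, it gives
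$$
\|X\delta\|_n^2\le\tfrac32C\lambda M=\tfrac92C^2s\lambda^2. \qquad ∎
$$

## 4. Complement: variable selection

The proof of the main theorem is complete. We now show that Lemma 2 also suffices for the selection result [GM, Theorem 7.3]. We do not treat their Theorem 6.1 on robust loss, which they present as a reformulation of earlier work.

Add their conditions **(A5), (A6)**: on $I$, the function $h$ is $L_h$-Lipschitz and $g$ is $(L_g/2)$-Lipschitz. Put
$$
L=(L_g+L_hC_V)C_h,\qquad
\lambda_0=16L_hK^2\sigma\sqrt{\frac{2(t+2\log p)}n},\qquad
\Sigma=\frac1n\sum_ih(z_i)g(z_i)\,x_ix_i^T .
$$
Split $\Sigma$ into blocks, with index 1 for $S$ and index 2 for $S^c$. The *$\theta$-irrepresentable condition* says that $R=\Sigma_{21}\Sigma_{11}^{-1}$ exists and that $\|R\tau\|_\infty\le\theta\|\tau\|_\infty$ for all $\tau$.

**Theorem 2.** *Assume (A$_\varepsilon$) and (A1)–(A6), and let $\lambda_\varepsilon/4\le\lambda<1/(3Cs)$. Assume the $\theta$-irrepresentable condition with $\theta<(1-\gamma)/(1+\gamma)$, where*
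$$
\gamma=\frac{\lambda_\varepsilon}{8\lambda}+2Cs\lambda_0+\frac94KLC^2s\lambda .
$$
*Then $\hat\beta_{S^c}=0$ with probability at least $1-9e^{-t}-\kappa^4/(4n\sigma^4)$.*

The statement in [GM] has their narrower range of $\lambda$ and failure probability $9e^{-t}+9\kappa^4/(n\sigma^4)$. In place of $\gamma$ it uses any number in $[\gamma',1)$, where
$$
\gamma'=\lambda_\varepsilon/\lambda+16Cs\lambda_0+6LC^2s\lambda .
$$
Theorem 2 implies that statement when $K\le8/3$. It implies it for all $K$ once a factor $K$ is inserted in the last term of $\gamma'$. The example below shows that the printed statement fails for large $K$.

*Proof.* Work on the event of Section 3. Put $\hat\delta=\hat\beta-\beta^0$, $u_i=x_i^T\hat\delta$ and $\hat z_i=z_i+u_i$. Since $M<1$, each $\hat z_i$ lies in the interior of $I$. The optimality conditions read
$$
\frac1n\sum_ix_i\,h(\hat z_i)\bigl(Y_i-G(\hat z_i)\bigr)=\lambda\tau,
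\qquad\|\tau\|_\infty\le1,\qquad\tau_j\hat\beta_j=|\hat\beta_j|. \tag{6}
$$
The left side equals $\xi-\Sigma\hat\delta$, where
$$
\xi=\frac1n\sum_ix_i\varepsilon_ih(z_i)+\frac1n\sum_ix_i\varepsilon_i\bigl(h(\hat z_i)-h(z_i)\bigr)-\frac1n\sum_ix_iq_i,
$$
$$
q_i=h(\hat z_i)\bigl[G(\hat z_i)-G(z_i)-g(z_i)u_i\bigr]+\bigl[h(\hat z_i)-h(z_i)\bigr]g(z_i)u_i .
$$
We bound the three terms of $\xi$ in the supremum norm.

*First term.* Apply Lemma 2 with $\varphi_i(v)=v$, $a_i=h(z_i)x_i/(C_hK)$ and $\ell=t+\log p$. This gives the bound $\lambda_\varepsilon/8$, outside an event of probability at most $2e^{-t}$.

*Second term.* It vanishes if $L_h=0$. Otherwise, for each $j$ and each sign, the functions
$$
\psi_i(v)=\pm\,x_{ij}\,\frac{h(z_i+KMv)-h(z_i)}{L_hK^2M}
$$
are 1-Lipschitz on $[-1,1]$ and vanish at $0$. So $\psi_i(v)=3\varphi_i(v)-2v$ with $\varphi_i$ admissible. Apply Lemma 2, with $a_i=x_i/K$ and $\ell=t+2\log p$, to these $2p$ families and to the identity. The exceptional probability is at most $(2p+1)\,2pe^{-\ell}\le5e^{-t}$. Since the $\ell_1$-ball is symmetric, we obtain the bound
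$$
5L_hK^2M\sigma\sqrt{8\ell/n}=\tfrac58\lambda_0M\le2Cs\lambda_0\lambda .
$$

*Third term.* Since $g\le C_hC_V/2$ on $I$,
$$
|q_i|\le\bigl(C_hL_g/4+L_hC_hC_V/2\bigr)u_i^2\le Lu_i^2/2 .
$$
Theorem 1 then gives the bound $\frac94KLC^2s\lambda^2$.

Hence $\|\xi\|_\infty\le\gamma\lambda$ with the stated probability. We finish with the usual irrepresentability argument. Put $v=-\Sigma\hat\delta=\lambda\tau-\xi$ and $b=\hat\beta_{S^c}=\hat\delta_{S^c}$. The Schur complement $\Sigma_{22}-R\Sigma_{12}$ is positive semidefinite, so
$$
0\ge-b^T(\Sigma_{22}-R\Sigma_{12})b=b^T(v_{S^c}-Rv_S)\ge\lambda\bigl[(1-\gamma)-\theta(1+\gamma)\bigr]\|b\|_1 .
$$
The bracket is positive, so $b=0$. ∎

**Example (the factor $K$ cannot be dropped).** Let $n=p=2$, $\mathcal Y=\mathbb R$, $G(z)=2z+\cos z$ and $V=g\circ G^{-1}$. Then $h\equiv1$, the loss is convex, and (A3)–(A6) hold on all of $\mathbb R$ with absolute constants. Take
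$$
x_1^T=K(\tfrac14,1),\quad x_2^T=K(-\tfrac14,1),\quad\beta^0=(4\pi/K,0)^T,\quad\varepsilon=0,\quad\lambda=\pi K/4 .
$$
Here $s=16/K^2$, so $s\lambda=4\pi/K$. Also $\Sigma_{21}=0$, because $g(\pi)=g(-\pi)$.

Condition (A$_\varepsilon$) holds for all $\sigma,\kappa>0$. Fix $t=10$, and choose $K$ large, then $\sigma$ small, then $\kappa$ small. All the printed hypotheses of [GM, Theorem 7.3] then hold with $\theta=1/2$, and the claimed failure probability is below $1/2$.

Suppose that $\hat\beta_2=0$, and write $\hat z=(y,-y)$ with $y=K\hat\beta_1/4$. The first coordinate of (6) is $2(\pi-y)=\pi\tau_1$. This forces $y>0$, hence $\tau_1=1$ and $y=\pi/2$. The second coordinate becomes $-K=\lambda\tau_2$, which is impossible since $\lambda<K$. So $\hat\beta_2\ne0$ with probability one.
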